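# HYPERONS IN THE CHIRAL QUARK SOLITON MODEL TO ALL ORDERS IN THE QUARK MASSES

Claude

*Autonomous unpublished manuscript*

The SU(3) collective Hamiltonian of the chiral quark soliton, with its kinetic term completed to a square, is shown to be a two-site Gaudin magnet. It is therefore integrable for arbitrary $m_u$, $m_d$ and $m_s$. For an infinite sequence of coupling ratios, representation mixing stops after finitely many multiplets. One of these ratios is within 1% of a published fit to the baryon masses. At that ratio the octet and decuplet masses for $m_u=m_d$ are roots of explicit polynomials of degree at most four, for every $m_s$. Isospin splittings follow from finite matrices, and axial couplings and $\sigma$-terms are obtained in closed form.

## 1. INTRODUCTION

At low energies QCD can be modelled by quarks with a chirally symmetric interaction of the Nambu–Jona-Lasinio (NJL) type. For large $N_c$ a baryon is then a hedgehog soliton, and its spin and flavour come from quantizing its orientation $A\in SU(3)$. In this framework Blotz, Praszałowicz and Goeke [1] obtained the hyperon splittings to $\pm10$ MeV, together with axial couplings and $\sigma$-terms. The collective Hamiltonian linear in the quark masses is [2,3]

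$$H_1=M_{\rm cl}+\frac{J_iJ_i}{2I_1}+\frac{J_pJ_p}{2I_2}+\sigma(m_u+m_d+m_s)-m^a\big(\sqrt3\,\alpha D_{a8}+2\beta T_a+\gamma D_{ai}J_i\big),\tag{1}$$

with the constraint $J_8=-N_c/(2\sqrt3)$. Here $i=1,2,3$, $p=4,\dots,7$ and $D_{ab}=\frac12{\rm tr}(A^\dagger\lambda_aA\lambda_b)$. The flavour generators are $T_a=-D_{ab}J_b$, and $m=m^a\lambda_a={\rm diag}(m_1,m_2,m_3)$ is the traceless part of the quark mass matrix. The $\gamma$ term comes from the anomalous moments of inertia and is absent from the minimal Skyrme model. We assume $\gamma\ne0$.

Symmetry breaking mixes infinitely many SU(3) representations. The masses of [1,2], and those of later analyses [4,5], were computed to second order in $m$, and recent work remains perturbative [6]. Yabu and Ando [7] introduced a numerical diagonalization for $m_u=m_d$. We know of no published analytic solution.

We solve

$$H=H_1+\tfrac12I_2\gamma^2\,W,\qquad W=\sum_p(m^aD_{ap})^2 .\tag{2}$$

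If $D_{ai}J_i$ is eliminated through $T_a=-D_{ab}J_b$, the added term completes the square $(J_p+I_2\gamma\,m^aD_{ap})^2/2I_2$. For the constants of [3] it lies between 0 and 3 MeV. Section 2 shows how to remove it again with a controlled error.

The method belongs to the theory of quasi-exactly solvable systems [8]. Its closest precedents are the symmetric top in combined fields [9], the description of a free particle on $\mathbb{CP}^{n-1}$ by two coupled spins [10], and the classical deformed tops of Sokolov and Tsiganov [11]. The new step is to recognize that the $\alpha$ and $\gamma$ terms of (1) combine into a single generator of $SL(3,\mathbb C)$.

## 2. HYPERON MASS SPLITTINGS

**Two commuting flavour spins.** Let $z$ and $w$ be the third and first columns of $A$, and put $\Gamma=zz^\dagger$ and $\mu=z^\dagger mz$. For traceless $X$ define a derivation by

$$\partial_XA=-XA,\qquad \partial_XA^\dagger=A^\dagger X .$$

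If $X$ depends on $A$, it stands to the left of the derivative. Then $T_a=\partial_{\lambda_a/2}$. Write $T(m)=\partial_m$, $C_2=T_aT_a$ and $S=-2m^aD_{ai}J_i$. We have $m^aD_{a8}=-\sqrt3\,\mu/2$ and $W=z^\dagger m^2z-\mu^2$. At spin $J$, therefore,

$$H=c_J+\frac{C_2}{2I_2}+\frac32\alpha\mu-\beta T(m)+\frac\gamma2S+\frac12I_2\gamma^2W,\tag{3}$$

where $c_J$ is a constant.

At fixed $z$ the matrix $A$ runs over an SU(2) coset. A state with $J_3=J$ is thus a homogeneous polynomial of degree $2J$ in $w$, defined modulo $\bar z\cdot w$, with coefficients depending on $z$ and $\bar z$. The constraint gives it charge $J+N_c/2$ under phase rotations of $z$. For any real $\ell$ it has a unique extension off the unit sphere with degree $\ell$ in $z$ and degree $\ell'=\ell-J-N_c/2$ in $\bar z$. On these extensions define

$$E_{fh}=-z_h\frac{\partial}{\partial z_f},\qquad F_{fh}=\bar z_f\frac{\partial}{\partial\bar z_h}-w_h\frac{\partial}{\partial w_f}.\tag{4}$$

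Both preserve the degrees and annihilate $\bar z\cdot w$. They are commuting copies of $gl(3)$, and $T=E+F$. Their quadratic Casimir operators are constants, equal to those of the SU(3) labels $(0,\ell)$ and $(\ell',2J)$. We write $E(m)=\sum_fm_fE_{ff}$, and likewise for $F$.

**Theorem 1.** *Put $k=I_2\gamma$ and*

$$\ell=\frac{3\alpha}{2\gamma}-\frac32+\frac{N_c}4 .\tag{5}$$

*Then for all quark masses and all $J$ and $N_c$,*

$$e^{k\mu}He^{-k\mu}=c_J+\frac{C_2}{2I_2}-\beta\,T(m)-\frac\gamma2\big[E(m)-F(m)\big].\tag{6}$$

*Proof.* Let $P_-=\partial_{(1-\Gamma)m\Gamma}$ and $P_+=\partial_{\Gamma m(1-\Gamma)}$. Splitting $m$ into blocks in the body frame and using the constraint gives

$$T(m)=S-\tfrac12N_c\,\mu+P_++P_- .$$

The operator $E(m)$ varies $z$ by $-mz=-\mu z-(1-\Gamma)mz$ and leaves $\bar z$ and $w$ fixed. By homogeneity the first piece acts as $-\ell\mu$. The second piece is $P_-$. Hence

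$$E(m)-F(m)=2E(m)-T(m)=P_--P_+-S-(2\ell-\tfrac12N_c)\mu.\tag{7}$$

Next, $T_a\mu=\frac12{\rm tr}(\lambda_a[m,\Gamma])$. Completeness of the $\lambda_a$ gives

$$2(T_a\mu)T_a=\partial_{[m,\Gamma]}=P_--P_+,\qquad (T_a\mu)(T_a\mu)=\tfrac12{\rm tr}\,[m,\Gamma]^2=-W .$$

Also $C_2\mu=3\mu$, because $\mu$ belongs to an octet. Therefore

$$e^{k\mu}C_2e^{-k\mu}=C_2-3k\mu-k(P_--P_+)-k^2W .$$

Both $S$ and $T(m)$ commute with $\mu$. Insert the last equation and (7) into (3). The $W$ terms cancel, and the result is (6) plus $[\frac32(\alpha-\gamma)-\gamma(\ell-N_c/4)]\mu$. This extra term vanishes by (5). ∎

**Conserved charges.** Up to a constant, $C_2=\sum E_{fh}F_{hf}$. Apart from constants and the conserved $T(m)$, the operator (6) is thus $1/2I_2$ times the Gaudin Hamiltonian [12]

$$\mathcal G=\sum_{f,h}E_{fh}F_{hf}+E(K),\qquad K=-2km .$$

We use the following known theorem [13]. For two commuting copies of $gl(3)$ and any diagonal $K$, the coefficients of the row determinant

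$${\rm rdet}\Big[\delta_{fh}\Big(\frac d{d\zeta}-K_f\Big)-\frac{E_{hf}}{\zeta-1}-\frac{F_{hf}}{\zeta}\Big]$$

commute with each other, with the $T_{ff}$, and with $\mathcal G$.

Rescale $\zeta\to\zeta/k$ and let $k\to0$. The classical symbols then yield ${\rm tr}\,mT$, ${\rm tr}\,m^2T$, ${\rm tr}\,T^2$, ${\rm tr}\,mT^2$ and ${\rm tr}\,T^3$. These five functions are independent for distinct masses [14]. The rotor has five degrees of freedom, four on $\mathbb{CP}^2$ and one for the spin. Thus $H$ is integrable for every $\alpha/\gamma$.

One of the charges can be checked directly. In the frame (6) it is

$$\mathcal K=\tfrac12\sum_{f<h}(m_f+m_h)\{T_{fh},T_{hf}\}-2kE(m^2).\tag{8}$$

For diagonal $d$, the commutator of $\{T_{fh},T_{hf}\}$ with $E(d)$ is $d_f-d_h$ times an operator independent of $d$. Conservation of $\mathcal K$ therefore reduces to $m_f^2-m_h^2=(m_f+m_h)(m_f-m_h)$. For $m_u=m_d$, a combination of $\mathcal K$, $H$ and functions of $T_3,Y$ equals $I(I+1)$. So $\mathcal K$ continues total isospin to $m_u\ne m_d$.

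**Theorem 2.** *If $\ell$ and $\ell'$ are non-negative integers, $H$ has an invariant subspace $e^{-k\mu}V$ with $V\cong(0,\ell)\otimes(\ell',2J)$, for all quark masses. Its eigenvalues there are those of a finite Hermitian matrix linear in the masses.*

*Proof.* Let $V$ consist of the polynomials of degrees $\ell,\ell',2J$ in $z,\bar z,w$, modulo $\bar z\cdot w$. The operators (4) preserve $V$ and act on it as the stated tensor product.

Restriction to the group is injective. Indeed, a polynomial vanishing on SU(3) vanishes on $SL(3,\mathbb C)$, and hence whenever $\bar z\cdot z=1$ and $\bar z\cdot w=0$, with $\bar z$ treated as independent. By homogeneity it vanishes on all of $\bar z\cdot w=0$.

Finally, (6) is Hermitian in the scalar product that makes both factors unitary. ∎

Complex conjugation reverses the signs of $N_c$, $\beta$ and $\gamma$, and so sends $\ell$ to $-3-\ell$. The proofs do not use the sign of $N_c$, so this gives a second family. For $N_c=3$, both $J=\frac12$ and $J=\frac32$ close when

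$$\alpha/\gamma=\tfrac52,\ \tfrac{19}6,\ \tfrac{23}6,\dots\qquad\text{or}\qquad\alpha/\gamma=-\tfrac32,\ -\tfrac{13}6,\ -\tfrac{17}6,\dots\tag{9}$$

Put $\hat m=(m_u+m_d)/2$ and $\delta m=m_s-\hat m$. The first-order fit of Yang and Kim [3] gives $\alpha\,\delta m=-255.0\pm5.8$ MeV and $\gamma\,\delta m=-101.1\pm2.3$ MeV, so that $\alpha/\gamma=2.52$. Their second-order fit [5] gives 2.82, between the first two members of (9).

From now on we take $N_c=3$ and $\alpha=\frac52\gamma$, so that $\ell=3$. Then

$$V_{1/2}=\overline{10}\otimes8=8\oplus\overline{10}\oplus27\oplus\overline{35},\qquad V_{3/2}=\overline{10}\otimes\overline{10}=10\oplus27\oplus\overline{35}\oplus\overline{28}.$$

Let $M_8$ and $M_{10}$ be the masses at $m=0$.

**Theorem 3.** *Let $m_u=m_d$ and $g=I_2\gamma\,\delta m$. For every real $g$, the lowest level with the quantum numbers of the baryon $B$ is*

$$M_B=M_{8\text{ or }10}+\beta\,\delta m\,Y+\frac{e_B}{2I_2},\tag{10}$$

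*where $e_B$ is the smallest root of the corresponding equation:*

$$\begin{aligned}
N:\quad&\epsilon(\epsilon-3)(\epsilon-5)(\epsilon-9)+2g(\epsilon^2-9\epsilon+27)-4g^2(\epsilon-4)(\epsilon-6)=0,\quad \epsilon=e-g,\\
\Lambda:\quad&e^2-(5+2g)e+4g=0,\\
\Sigma:\quad&e(e-3)(e-5)(e-9)-6g(e-3)(e-6)-4g^2(e-4)(e-6)=0,\\
\Xi:\quad&e^2-5e-3g-g^2=0,\\
\Delta:\quad&e(e-2)(e-6)(e-12)-g^2(10e^2-132e+360)+9g^4=0,\\
\Sigma^*:\quad&e(e-2)(e-6)-4g^2(e-4)=0,\\
\Xi^*:\quad&e(e-2)-g^2=0,\\
\Omega:\quad&e=0 .
\end{aligned}\tag{11}$$

We derive the matrices for three arbitrary masses, specialize them, and then show that they contain the lowest levels.

*Decuplet.* Here $V$ consists of polynomials cubic in $z$ and in $w$. For each flavour define an auxiliary spin by $L_f^+=z_f\,\partial/\partial w_f$ and $L_f^-=w_f\,\partial/\partial z_f$. For net quark numbers $n_f$ its length is $(3-n_f)/2$. The total spin $\mathbf L$ has $L^z=0$. From (4), $\sum E_{fh}F_{hf}=\mathbf L^2-3$, and hence $C_2=6+\mathbf L^2$. Equation (6) becomes

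$$M_{10}-\beta\sum_fm_fn_f+\frac{(\mathbf L_1+\mathbf L_2+\mathbf L_3)^2}{2I_2}+\gamma\sum_fm_fL_f^z .\tag{12}$$

This is Richardson's pairing Hamiltonian [15] with three levels. It contains the strong isospin splittings to all orders.

For $m_u=m_d$, both $\mathbf L_1+\mathbf L_2$ and $\mathbf L_3$ have length $I$, the isospin of the decuplet member. Then $e$ is an eigenvalue of $\mathbf L^2+g(L_3^z-L_1^z-L_2^z)$. In the basis $L=0,\dots,2I$ this matrix is tridiagonal, with diagonal entries $L(L+1)$. The squared entry between $L-1$ and $L$ is

$$g^2L^2\,\frac{(2I+1)^2-L^2}{4L^2-1}.$$

Its determinants for $I=\frac32,1,\frac12,0$ give the last four lines of (11).

*Octet.* Put $x_f=z_f\bar z_f$, $\rho=\sum_fx_f$, $N_f=z_f\,\partial/\partial z_f$ and $\Pi=\sum z_hw_f\,\partial^2/\partial z_f\partial w_h$. From (4),

$$C_2-3=6+\Pi-\rho\,\partial_z\cdot\partial_{\bar z}.$$

Let $u$ be quadratic in $z$ and linear in $w$. The product rule gives

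$$\big[C_2-3-2kE(m)\big]x_fu=x_f\Big(6+\Pi+2km_f+2k\sum_hm_hN_h\Big)u+\bar z_fw_f\,u|_{w=z}-\rho(1+N_f)u.\tag{13}$$

Together with $\bar z\cdot w=0$, this determines the mass matrix for three arbitrary masses. Its size is 6 for each outer member of the octet and 8 for the $\Lambda$–$\Sigma^0$ system.

For $m_u=m_d$, the number $e$ is an eigenvalue of $C_2-3+g(2N_3-2-Y)$. Write the eigenvector as $\rho u+x_3u'$ and define $Zu=(w_3/z_3)\,u|_{w=z}$. Then (13) gives

$$Pu=(1+N_3)u',\qquad Qu'=-2gu,\tag{14}$$

where

$$P=1+\Pi+g(2N_3-2-Y)-e,\qquad Q=6+\Pi+Z+g(2N_3-Y)-e .$$

For the states with $I_3=I$, the bases and matrices are:

| | basis for $u,u'$ | $\Pi$ | $Z$ | $N_3$ |
|---|---|---|---|---|
| $N$ | $z_3^2w_2,\ z_3z_2w_3$ | $\begin{pmatrix}0&1\\2&1\end{pmatrix}$ | $\begin{pmatrix}0&0\\1&1\end{pmatrix}$ | diag(2,1) |
| $\Sigma$ | $z_3z_2w_2,\ z_2^2w_3$ | $\begin{pmatrix}1&2\\1&0\end{pmatrix}$ | $\begin{pmatrix}0&0\\1&1\end{pmatrix}$ | diag(1,0) |
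| $\Lambda$ | $z_3(z_1w_2-z_2w_1)$ | $-1$ | 0 | 1 |
| $\Xi$ | $z_2(z_1w_2-z_2w_1)$ | $-1$ | 0 | 0 |

The resulting dimensions 4, 4, 2, 2 equal the multiplicities of these states in $V_{1/2}$. The condition $\det[PQ+2g(1+N_3)]=0$ gives the first four lines of (11).

*Lowest levels.* Write $A=B_1e^{i\nu\lambda_7}B_2$ with $B_1,B_2\in U(2)$. At fixed $Y,I,I_3,J,J_3$, the Hamiltonian becomes a system of radial equations in $\nu$ [7]. The terms $\mu$, $S$ and $W$ are diagonal in its channels. The operator $C_2$ couples neighbouring channels through non-zero multiples of $\cos\nu/\sin^2\nu$, and a choice of phases makes all these couplings negative.

By the Perron–Frobenius argument, the ground state is non-degenerate for every $g$, and so it varies continuously with $g$. The orthogonal projector onto $e^{-k\mu}V$ is also continuous and commutes with $H$. Its expectation value in the ground state is therefore 0 or 1, and is constant in $g$. At $g=0$ it equals 1. ∎

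For three distinct masses the same identification holds if

$$\bar g=I_2|\gamma|\,(m_{\max}-m_{\min})\le\tfrac12 .$$

This covers the physical value $\bar g\simeq0.22$. To prove it, follow the analytic eigenvalue branches along $m\to\tau m$, $0\le\tau\le1$, at fixed $J,T_3,Y$. With $d=m_{\max}-m_{\min}$, the function $\mu$ ranges over an interval of length $d$, while $|S|\le Jd$ and $0\le W\le d^2/4$. By the Hellmann–Feynman theorem applied to (3), two branches move relative to each other by at most

$$\big(\tfrac{21}4\bar g+\tfrac18\bar g^2\big)/I_2<3/I_2 .$$

The first multiplet outside $V$ is the 35 for $J=\frac32$ and the 64 for $J=\frac12$. They start $3/I_2$ and $6/I_2$ above the lowest level, so they cannot reach the decuplet or octet branches.

**Comparison with perturbation theory.** Expanding (11) to second order gives

$$e_N\simeq\tfrac75g-\tfrac{248}{375}g^2,\quad e_\Lambda\simeq\tfrac45g-\tfrac{24}{125}g^2,\quad e_\Sigma\simeq-\tfrac45g-\tfrac{232}{375}g^2,\quad e_\Xi\simeq-\tfrac35g-\tfrac{16}{125}g^2,$$

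and $e\simeq-\frac23I(I+1)g^2$ for the decuplet. With $x=|z_3|^2$, the $W$ term contributes $g^2\langle x(1-x)\rangle$. In the order of (11), these averages are $\frac15,\frac15,\frac7{45},\frac2{15},\frac5{28},\frac{11}{63},\frac{13}{84},\frac5{42}$. After subtracting them, all eight expansions agree with the first- and second-order formulas of [4] at $\alpha=\frac52\gamma$.

**Returning to the linear Hamiltonian.** Removing $W$, changing $\alpha$, or adding the second-order potentials of [2] changes $H$ by a bounded function $R(x)$. Let $r=\max R-\min R$. Let $G>r$ be the gap of $H$ to the next level with the same quantum numbers. The variance of $R$ is at most $r^2/4$. The variational principle and Temple's inequality [16] then bound the exact level $M_B'$ of $H+R$:

$$0\le M_B+\langle R\rangle_B-M_B'\le\frac{r^2}{4(G-r)} .\tag{15}$$

The average $\langle R\rangle_B$ is elementary, as Section 3 shows.

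For $H_1$ with the constants of [3], where $I_2=0.420$ fm,

$$R\simeq\big[-3.5\,(x-\tfrac13)-10.9\,x(1-x)\big]\ {\rm MeV},\qquad r<4.8\ {\rm MeV}.$$

Since $0\le N_3\le3$ on $V$, the gap within $V$ is at least $(2-6|g|)/2I_2>160$ MeV. The preceding branch estimate gives a larger gap to the levels outside $V$. Thus (15) fixes the octet and decuplet levels of $H_1$ itself, for $m_u=m_d$, to better than 0.04 MeV.

## 3. AXIAL CURRENTS

Every state in Theorem 2 is $e^{-k\mu}$ times a polynomial. Consider any operator polynomial in $D_{ab}$ and $J_a$. This class includes the octet and singlet axial currents of [2], with their rotational and explicit $m_s$ corrections.

In a matrix element, integration over the spin SU(2) and the phases of $z$ leaves $e^{-2k\mu}$ times a polynomial in the $x_f$. The $x_f$ are uniformly distributed on a simplex. The matrix element is therefore a finite combination of derivatives of

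$$\int dA\;e^{-\sum_ft_fx_f}=2\sum_f\frac{e^{-t_f}}{\prod_{h\ne f}(t_h-t_f)},\qquad t_f=2km_f ,\tag{16}$$

with the limit understood for equal masses. This sums representation mixing to all orders, for transitions as well as for diagonal elements.

As an example take the proton, with $m_u=m_d$, and the operator

$$\hat g_A^{(a)}=a_1D_{a3}+a_2\mathcal D_{a3}+\frac{a_3}{\sqrt3}D_{a8}J_3,\qquad \mathcal D_{ai}=d_{ipq}D_{ap}J_q .$$

The spin and isospin components of the nucleon form a $2\times2$ matrix,

$$\Psi_{fj}=e^{-gx}\big[\varphi(x)\,z_3^2A_{fj}+\psi(x)\,z_3z_fA_{3j}\big].$$

The linear functions $(\varphi,\psi)$ are the components of $u+xu'$ from (14). Put $\chi=x\varphi-(1-x)\psi$, $c=\cos\nu=\sqrt x$ and $s=\sin\nu$. At $A=e^{i\nu\lambda_7}$,

$$\Psi=e^{-gx}\,{\rm diag}(F_1,F_2),\qquad F_1=x\varphi,\quad F_2=c\chi,$$

and the measure is $(1-x)\,dx$. The required $D$ functions are $D_{11}=D_{22}=c$, $D_{33}=(1+x)/2$, $D_{83}=D_{38}=\sqrt3s^2/2$ and $D_{88}=(3x-1)/2$.

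By the Wigner–Eckart theorem, the integrand of an isovector $O_{33}$ in the spin-up proton is $-\frac19\sum_{a,i\le3}{\rm tr}[\Psi^\dagger\tau_a(O_{ai}\Psi)\tau_i]$. For an isoscalar $O_{83}$ it is $\frac13\sum_i{\rm tr}[\Psi^\dagger(O_{8i}\Psi)\tau_i]$.

The derivation $\mathcal D_{ai}$ acts by $\mathcal D_{ai}A=\frac14A\{\lambda_i,D_{ap}\lambda_p\}$. With the Fierz identity for the $\tau$ matrices, its two trace sums become $-\frac14e^{-2gx}$ times

$$s^2c\big[\varphi(8F_2-4cF_1-c^2F_2)-\psi(3F_2+8cF_1+c^2F_2)\big]-4c^4s^4(\varphi'\psi-\varphi\psi')$$

and

$$\sqrt3\,s^2c\big[\psi\big(2cF_1-(1+c^2)F_2\big)-c\varphi(2F_1+cF_2)\big],$$

respectively. Primes on $\varphi,\psi,\chi$ denote $d/dx$. Define

$$[\![f]\!]=\frac{\int_0^1x(1-x)e^{-2gx}f\,dx}{\int_0^1x(1-x)e^{-2gx}(x\varphi^2+\chi^2)\,dx}.$$

Eliminating $\psi$ gives

$$\begin{aligned}
\langle D_{33}\rangle&=-\tfrac1{18}[\![(1+x)(x\varphi^2+\chi^2)+8x\varphi\chi]\!],\\
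\langle D_{83}\rangle=-\langle D_{38}\rangle&=\tfrac{\sqrt3}6[\![(1-x)(x\varphi^2-\chi^2)]\!],\\
\langle D_{88}\rangle&=\tfrac12[\![(3x-1)(x\varphi^2+\chi^2)]\!],\\
\langle\mathcal D_{33}\rangle&=\tfrac1{36}[\![(3+x)\chi^2+8(1-x)\varphi\chi-4x^2\varphi^2-4x(1-x)(\varphi\chi'-\varphi'\chi)]\!],\\
\langle\mathcal D_{83}\rangle&=-\tfrac{\sqrt3}{12}[\![(1+x)\chi^2-4x\varphi\chi+2x(2x-1)\varphi^2]\!].
\end{aligned}\tag{17}$$

All the integrals are elementary. At $g=0$ one has $\varphi=\chi=1$, and (17) returns the known octet values $-\frac7{30}$, $-\frac{\sqrt3}{30}$, $\frac3{10}$, $\frac7{60}$ and $\frac{\sqrt3}{60}$.

## 4. OTHER OBSERVABLES

The $\sigma$-terms of $H$ follow by differentiating (10) with respect to the quark masses. Using $\sigma=-(\alpha+\beta)$ [3] and writing $e_B'=de_B/dg$, we find

$$\langle\bar ss\rangle_B=\frac\gamma2(e_B'-5),\qquad\langle\bar uu+\bar dd\rangle_B=-3\beta-\frac\gamma2(10+e_B').\tag{18}$$

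Hence $\sigma_{\pi N}$, $\sigma_{KN}$ and the strange content

$$y=\frac{2\langle\bar ss\rangle_N}{\langle\bar uu+\bar dd\rangle_N}=\frac{2(5-e_N')}{10+e_N'+6\beta/\gamma}$$

are algebraic functions of $m_s$. By Theorem 2, $M_B$ is the lowest eigenvalue of a Hermitian matrix linear in $m_s$, so it is concave. Thus $\langle\bar ss\rangle_B$ never increases with $m_s$.

The sign of the violation of equal spacing is also fixed to all orders. Substitute $e=2e_{\Xi^*}$ and $g^2=e_{\Xi^*}(e_{\Xi^*}-2)$ into the $\Sigma^*$ cubic. Its value there is $-8e_{\Xi^*}>0$, so its smallest root lies below $2e_{\Xi^*}$. For every $g\ne0$, therefore,

$$M_{\Xi^*}-M_{\Sigma^*}>M_\Omega-M_{\Xi^*}.$$

The measured spacings are 149 MeV and 139 MeV.

Table 1 evaluates (10). The four adjusted constants are $g$, $\beta\,\delta m$, $M_8$ and $M_{10}$, while $I_2$ is taken from [3]. All eight masses agree with experiment within 4 MeV, and $y=0.34$. Terms beyond second order contribute up to 1.2 MeV. The table is a fit, so its accuracy is not directly comparable with that of [1], where the constants were computed from the soliton.

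**Table 1.** Roots of (11) and masses in MeV for $I_2=0.420$ fm, $g=-0.22$, $\beta\,\delta m=-136.3$ MeV, $M_8=1155.9$ MeV and $M_{10}=1399.1$ MeV. The experimental values are isospin averages.

| | $N$ | $\Lambda$ | $\Sigma$ | $\Xi$ | $\Delta$ | $\Sigma^*$ | $\Xi^*$ | $\Omega$ |
|---|---|---|---|---|---|---|---|---|
| $e_B$ | −0.3384 | −0.1854 | 0.1442 | 0.1255 | −0.1158 | −0.0629 | −0.0239 | 0 |
| Eq. (10) | 940.1 | 1112.3 | 1189.8 | 1321.7 | 1235.6 | 1384.3 | 1529.8 | 1671.7 |
| exp. | 938.9 | 1115.7 | 1193.2 | 1318.3 | 1232 | 1384.6 | 1533.4 | 1672.5 |

## 5. SUMMARY

The collective Hamiltonian (2) is a Gaudin magnet for three arbitrary quark masses. At the ratios (9) it has finite-dimensional invariant subspaces. At $\alpha=\frac52\gamma$ these contain the octet and decuplet, and the perturbative formulas for hyperon and isospin splittings, axial couplings and $\sigma$-terms are replaced by exact finite expressions.

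The exactness refers to the collective Hamiltonian. Other values of $\alpha/\gamma$ and the remaining second-order potentials are controlled by the bound (15). Deformation of the soliton and higher terms of the quark determinant are not included.
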